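# No Quantum Advantage in the Hypercube Game with Four or More Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hypercube game of He, Fang, Sun and Duan extends the Clauser-Horne-Shimony-Holt (CHSH) game to $m$ players, and it was stated to have a quantum advantage for every $m$. We prove that for all $m\ge4$ its quantum value is exactly the classical value $\frac12+2^{-m}$, even with commuting-operator strategies. No-signalling players, by contrast, win with certainty. For $m=3$ we lower the upper bound from about $0.729$ to less than $0.683$ and leave the exact value open. The previously stated formula therefore fails for every $m\ge3$. We locate the error and show that the formula is the exact value of a game with weaker consistency tests.

---

***Introduction.***— In a nonlocal game, separated players answer the questions of a referee without communicating. The best known example is the CHSH game [1, 2], where entanglement raises the winning probability from $3/4$ to $\cos^2(\pi/8)$.

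He, Fang, Sun and Duan [3] proposed a multiplayer version, the Hypercube game $\mathrm{HC}_m$. They found its classical value $\frac12+2^{-m}$ and its no-signalling value $1$. They also stated that its quantum value is

$$\Lambda_m:=\frac1{2^m}\max_\theta\big[(1+\cos\theta)^{m-1}+(1+\sin\theta)^{m-1}\big],\tag{1}$$

which is larger than the classical value for every $m$. Their proof that $\Lambda_m$ is an upper bound is correct. However, the strategy that they give does not attain it when $m\geq3$.

With more than two players, the monogamy of quantum correlations can remove an advantage. This happens when CHSH is played with two partners using the same observables [4–6], and for CHSH on certain graphs [7]. Consistency tests with an extra prover are used in the same spirit in Ref. [8]. Lorian and Avron [9] found that Pauli strategies lose their advantage in a multiplayer magic square game. Luo [10] reported the absence of quantum advantage in a cube game with three or more players. That game is scored by the rules of his graphic games, and he distinguishes his result from an earlier one by its consistency conditions. We do not use his criterion, and we will see that the answer does depend on those conditions.

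In this work we keep the rules of Ref. [3] unchanged and determine the quantum value for all $m\ge4$. The standard CHSH monogamy relations do not apply directly, because the first player is tested on a different observable against each partner. Nor can any argument based only on no-signalling succeed. We prove instead a monogamy inequality that is weighted by the consistency tests among the other players. It shows that whatever entanglement gains in one term of the winning probability is lost in another.

***Nonlocal game and strategies.***— The referee sends a question $q_i$ to player $\mathcal P_i$ and evaluates a predicate $V\in\{0,1\}$ on the questions and answers. A value of the game is the supremum of the winning probability over a class of strategies. We write $\omega_c$ for the classical value and $\omega_{ns}$ for the no-signalling value.

A *commuting-operator strategy* consists of a unit vector $|\psi\rangle$ in a Hilbert space and a projective measurement for each player and question. Operators of different players must commute. The corresponding value is $\omega_{co}$. Placing the players on separate tensor factors gives the *quantum value* $\omega_q$. Thus $\omega_c\le\omega_q\le\omega_{co}\le\omega_{ns}$.

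Any real function of the answers defines a Hermitian operator. For a fixed question tuple $\boldsymbol q$ all these operators commute, so pointwise inequalities between functions become operator inequalities. We use the same symbol for a function and its operator.

***$m$-player Hypercube game.***— The rules are as follows [3].

> **Hypercube game ($\mathrm{HC}_m$)**
>
> 1. The question $\boldsymbol q$ is uniform in $\{0,1\}^m$.
> 2. Player $\mathcal P_i$ labels each vertex of the facet $F_i=\{v\in\{0,1\}^m: v_i=q_i\}$ with $\pm1$.
> 3. The players win exactly when both conditions below hold.
>    - *Parity:* the labels of $\mathcal P_1$ multiply to $(-1)^{q_1}$, and those of each other player multiply to $1$.
>    - *Consistency:* any two players $\mathcal P_i,\mathcal P_j$ agree at every vertex of $F_i\cap F_j$.

Our main result is the following.

**Theorem 1.** *For every $m\ge4$,*

$$\omega_c(\mathrm{HC}_m)=\omega_q(\mathrm{HC}_m)=\omega_{co}(\mathrm{HC}_m)=\frac12+\frac1{2^m}.\tag{2}$$

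*For three players,*

$$\frac58\le\omega_q(\mathrm{HC}_3)\le\omega_{co}(\mathrm{HC}_3)\le\frac{19+2\sqrt2}{32}<0.683.\tag{3}$$

At $\theta=0$ the expression maximized in Eq. (1) gives $\frac12+2^{-m}$ and has positive derivative. At $\theta=\pi/4$ it gives $\Lambda_3\ge(3+2\sqrt2)/8>0.728$. Hence $\omega_q(\mathrm{HC}_m)<\Lambda_m$ for all $m\ge3$.

***Hypercube game with quantum strategies.***— We first revisit the strategy of Ref. [3]. The players share the $m$-qubit Greenberger-Horne-Zeilinger (GHZ) state $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$. The first player measures $Z$ if $q_1=0$ and $X$ if $q_1=1$. Each other player measures $\cos\theta\,Z+(-1)^{q_i}\sin\theta\,X$. They win when their outcomes satisfy $o_1o_i=(-1)^{q_1q_i}$ for all $i\ge2$, which has probability

$$\frac1{2^m}\Big\langle\prod_{i\ge2}(1+\cos\theta\,Z_1Z_i)+\prod_{i\ge2}(1+\sin\theta\,X_1X_i)\Big\rangle_\psi .\tag{4}$$

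The first product has expectation $(1+\cos\theta)^{m-1}$. The second would give $(1+\sin\theta)^{m-1}$ if each $X_1X_i$ fixed the state, but this holds only for $m=2$. A nonempty string of $X$'s has zero expectation in the GHZ state unless it covers all $m$ qubits. So Eq. (4) equals

$$2^{-m}\big[(1+\cos\theta)^{m-1}+1+e_m\sin^{m-1}\theta\big],\tag{5}$$

where $e_m=1$ for even $m$ and $e_m=0$ for odd $m$. For $m\ge3$,

$$(1+\cos\theta)^{m-1}+|\sin\theta|^{m-1}\le2^{m-3}\big[(1+\cos\theta)^2+\sin^2\theta\big]\le2^{m-1}.$$

The strategy therefore never beats the classical value.

The number $\Lambda_m$ belongs to a different game. Define the *product game* by keeping the parity condition and asking only that any two players obtain the same product of labels over $F_i\cap F_j$.

**Proposition 2.** *The product game has quantum value $\Lambda_m$ for every $m\ge2$.*

To prove Theorem 1 we must therefore use finer tests. We compare products over *half* of each intersection $F_i\cap F_j$ with $i,j\geq 2$.

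Let $J=\{2,\dots,m\}$. For distinct $i,j\in J$ and bits $x,y,z$, define the following $\pm1$-valued observables.

- $A_{i,x}$ is the product of the labels of $\mathcal P_1$ on $\{v_1=x,\ v_i=0\}$, given question $x$.
- $B_{i,y}$ is the product of the labels of $\mathcal P_i$ on $\{v_1=0,\ v_i=y\}$, given question $y$.
- $R_{ij}(y,z)$ is the product of the labels of $\mathcal P_i$ on $\{v_1=0,\ v_i=y,\ v_j=z\}$, given question $y$.

Note that $B_{i,y}=R_{ij}(y,0)R_{ij}(y,1)$. For a question tuple $\boldsymbol q$ put

$$u_i=(-1)^{q_1q_i}A_{i,q_1}B_{i,q_i},\qquad C_{ij}=\frac{1+R_{ij}(q_i,q_j)R_{ji}(q_j,q_i)}2 .\tag{6}$$

Suppose the players win. By parity, the products of $\mathcal P_1$ and $\mathcal P_i$ over $F_1\cap F_i$ are $(-1)^{q_1q_i}A_{i,q_1}$ and $B_{i,q_i}$. Consistency then gives $u_i=1$ and $C_{ij}=1$ for all distinct $i,j\in J$.

For an operator $f$ depending on $\boldsymbol q$, define

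$$[f]:=\sum_{q_1}\ \mathop{\mathbb E}_{q_2,\dots,q_m}f(\boldsymbol q),$$

so that $[1]=2$. If $f\ge2^{m-1}V$ pointwise, the winning probability is at most $2^{-m}\langle[f]\rangle_\psi$. Our task is to find such an $f$ with $[f]\le2^{m-1}+1$.

Fix a triple $\Delta=\{i,j,l\}\subseteq J$, with $i$ as its distinguished member. Set

$$w_{j,y}=\frac12\sum_{z}R_{ij}(y,z)R_{ji}(z,y),\qquad n_{j,y}=\frac{1+w_{j,y}}2,\tag{7}$$

and likewise for $l$. Thus $n_{j,y}$ is the average of $C_{ij}$ over $q_j$ when $q_i=y$. For fixed $y$, the operators $B_{i,y}$, $w_{j,y}$ and $w_{l,y}$ commute, since they involve only one measurement of $\mathcal P_i$. Define

$$G_i=C_{ij}C_{il},\qquad N_y=n_{j,y}n_{l,y},\qquad \alpha_i=1-\frac{\sqrt{N_0}+\sqrt{N_1}}2 .\tag{8}$$

The positive operator $\alpha_i$ measures how often $\mathcal P_i$ disagrees with the other two members of $\Delta$. The key step is the following pair of inequalities.

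**Lemma 3.** *In every commuting-operator strategy,*

$$[G_iu_i]\le1+\alpha_i\qquad\text{and}\qquad[G_iu_ju_l]\le1-\alpha_i .$$

The first inequality limits the CHSH violation between $\mathcal P_1$ and $\mathcal P_i$. The second charges the same amount to the term involving the other two players.

To combine them, define $G_j,G_l,\alpha_j,\alpha_l$ by permuting the triple, and let

$$\begin{aligned}h_\Delta&=(1+u_iu_ju_l)(1+G_iu_i+G_ju_j+G_lu_l)\\&=1+u_iu_ju_l+G_i(u_i+u_ju_l)+G_j(u_j+u_iu_l)+G_l(u_l+u_iu_j).\end{aligned}\tag{9}$$

If two of the $G$'s equal $1$, then all three tests pass and $h_\Delta=(1+u_i)(1+u_j)(1+u_l)$. Otherwise at most one $G$ is nonzero, and both factors in the first line are nonnegative. Thus $h_\Delta\ge0$ always, and $h_\Delta=8$ when the players win.

Lemma 4 below gives $[u_iu_ju_l]\le1$. Together with Lemma 3, this yields

$$[h_\Delta]\le2+1+3\cdot2=9.\tag{10}$$

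For $m=4$ we obtain $\omega_{co}\le9/16$, as claimed. The other values of $m$, the lemmas and Proposition 2 are treated in the Supplemental Material.

***Hypercube game with classical and no-signalling strategies.***— The matching lower bound is the classical strategy of Ref. [3]. All labels are $+1$, apart from the label of $\mathcal P_1$ at $(1,\dots,1)$. This wins on the $2^{m-1}$ questions with $q_1=0$ and on $(1,0,\dots,0)$, giving $\frac12+2^{-m}$. The perfect no-signalling strategy of Ref. [3] is unaffected by the error above.

***Discussions.***— For $m\ge4$, entanglement is of no help in the Hypercube game. The game thus joins "Guess your neighbour's input" [11] as one that separates no-signalling from quantum correlations without separating quantum from classical ones. Here the no-signalling value is $1$, while the quantum value tends to $\frac12$. In particular, for $m\geq4$ the winning probability cannot certify entanglement. This rules out using it for self-testing or device-independent key distribution, two directions suggested in Ref. [3].

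Our proof of Lemma 3 needs two partners for $\mathcal P_i$ besides $\mathcal P_1$, so it does not cover $m=3$. We have not determined whether $\omega_q(\mathrm{HC}_3)=5/8$.

---

---

# Supplemental Material

Throughout we use the averaged scores

$$\tau_{r,x}:=\mathop{\mathbb E}_{q_r}u_r\big|_{q_1=x}=\tfrac12A_{r,x}\big(B_{r,0}+(-1)^xB_{r,1}\big),\qquad \tau_{r,0}^2+\tau_{r,1}^2=1.\tag{S1}$$

For fixed $x$ these are commuting Hermitian contractions. For $S\subseteq J$ we write $u_S=\prod_{r\in S}u_r$ and $\tau_{S,x}=\prod_{r\in S}\tau_{r,x}$. If $S\ne\emptyset$, then $\tau_{S,0}^2+\tau_{S,1}^2\le1$.

## I. Value of the product game

The upper bound in Proposition 2 is the converse argument of Ref. [3], which we recall. Winning the product game forces every $u_i=1$, so we may take $f=\prod_{i\in J}(1+u_i)$. The arithmetic-geometric mean inequality gives

$$[f]=\sum_x\prod_{i\in J}(1+\tau_{i,x})\le\frac1{m-1}\sum_{i\in J}\sum_x(1+|\tau_{i,x}|)^{m-1}\le2^m\Lambda_m .$$

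The last step uses $|\tau_{i,1}|=(1-\tau_{i,0}^2)^{1/2}$.

For the lower bound, $\mathcal P_1$ shares a *separate* pair $(|00\rangle+|11\rangle)/\sqrt2$ with each $\mathcal P_i$, $i\in J$. On each pair they make the measurements described before Eq. (4). Call the outcomes $a_i$ for $\mathcal P_1$ and $b_i$ for $\mathcal P_i$. They assign labels as follows, with $+1$ at every vertex not mentioned.

- $\mathcal P_i$ puts $b_i$ on the two vertices of $F_i$ that have $v_j=0$ for all $j\in J\setminus\{i\}$.
- For each $i\in J$, $\mathcal P_1$ puts $a_i$ on the vertex of $F_1$ with $v_i=0$ and $v_j=1$ for all other $j\in J$.
- $\mathcal P_1$ puts $(-1)^{q_1}\prod_ia_i$ on $(q_1,1,\dots,1)$.

Parity always holds. For distinct $i,j\in J$, the set $F_i\cap F_j$ contains both or neither of the special vertices of $\mathcal P_i$. So both players have product $1$ there.

The test between $\mathcal P_1$ and $\mathcal P_i$ reads $(-1)^{q_1q_i}a_i=b_i$. Given $q_1$, these tests are independent. Each passes with probability $(1+\cos\theta)/2$ if $q_1=0$, and $(1+\sin\theta)/2$ if $q_1=1$. Optimizing over $\theta$ gives $\Lambda_m$. ∎

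## II. Proof of the quantum upper bounds

### Four or more players

Alongside $\alpha_i$ we define $\beta_i=1-(N_0+N_1)/2$. Since $1-N\le2(1-\sqrt N)$ on $[0,1]$, we have $0\le\beta_i\le2\alpha_i$. The following estimates are proved in Sec. III.

**Lemma 4.** *For every $T\subseteq J$ with $|T|\ge2$,*

$$[u_T]\le1.\tag{S2}$$

*For every triple $\Delta=\{i,j,l\}\subseteq J$ and every $S\subseteq J\setminus\Delta$,*

$$[G_iu_ju_lu_S]\le1-\alpha_i,\tag{S3}$$

$$[G_iu_iu_S]\le1-\beta_i/2\quad\text{if }S\ne\emptyset,\tag{S4}$$

$$[u_i]\le1+\alpha_i+2\beta_i.\tag{S5}$$

Let $s=m-4\ge0$. For each triple $\Delta\subseteq J$, put

$$f_\Delta=h_\Delta\prod_{r\in J\setminus\Delta}(1+u_r)=\sum_{S\subseteq J\setminus\Delta}h_\Delta u_S .$$

This function is nonnegative and equals $8\cdot2^s=2^{m-1}$ when the players win. Hence $f_\Delta\ge2^{m-1}V$, and the same holds for the average $f$ of $f_\Delta$ over all triples.

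The term $S=\emptyset$ contributes at most $9$, by Eq. (10). For $S\ne\emptyset$, Eq. (9) and Eqs. (S2)–(S4) give

$$[h_\Delta u_S]\le[u_S]+7-\sum_{i\in\Delta}\Big(\alpha_i+\frac{\beta_i}2\Big).\tag{S6}$$

Here $[u_S]\le1$ unless $S$ is one of the $s$ singletons.

Let $\bar\alpha$ and $\bar\beta$ be the averages of $\alpha_i$ and $\beta_i$ over all triples and all choices of distinguished member. For uniformly random $\Delta$, a random element of $J\setminus\Delta$ is uniform in $J$. Averaging Eq. (S5) therefore shows that the singleton terms $[u_S]$ contribute at most $s(1+\bar\alpha+2\bar\beta)$ in total. Altogether,

$$[f]\le9+8(2^s-1)+s(\bar\alpha+2\bar\beta)-(2^s-1)\Big(3\bar\alpha+\frac32\bar\beta\Big).$$

Since $2^s-1\ge s$ and $0\le\bar\beta\le2\bar\alpha$, the last two terms have a nonpositive sum. Thus

$$[f]\le2^{s+3}+1=2^{m-1}+1.$$

This gives $\omega_{co}(\mathrm{HC}_m)\le\frac12+2^{-m}$. With the classical strategy of the main text, Eq. (2) follows. ∎

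### Three players

We use Eqs. (S8)–(S10) of Sec. III, which need only one partner. Take

$$f=1+u_2u_3+C_{23}(u_2+u_3).$$

This is nonnegative and equals $4$ when the players win.

Let $i=2$ and $j=3$, and write $w_y=w_{3,y}$ and $\bar w_y=(1-w_y^2)^{1/2}$. As in Eq. (S8),

$$[C_{23}u_2]=\sum_y\Gamma_yB_y\,\frac{1+w_y}2.$$

Apply Eq. (S9) to the commuting pairs $(B_0,Q_{3,1})$ and $(Q_{3,0},B_1)$, and add the results with weight $\frac14$ each. By Eq. (S10),

$$\sum_y\Gamma_yB_y\frac{1+|w_y|-\bar w_y}4\le\frac12-\frac14\sum_y\Gamma_y^2|w_y|\bar w_y .$$

With $d(w)=(1+2w-|w|+\bar w)/4$ and $\bar w=\sqrt{1-w^2}$, it follows that

$$[C_{23}u_2]\le\frac12+\sum_y\Big(|\Gamma_y|\,|d(w_y)|-\frac14\Gamma_y^2|w_y|\bar w_y\Big).$$

We claim that for $t\in[0,1]$ and $w\in[-1,1]$,

$$t|d(w)|-\frac{t^2}4|w|\bar w\le\frac{(1+t)^2}8.$$

For $w\ge0$, the right side minus the left side equals $(1-tw-t\bar w)^2/8$. For $w<0$, we have $|d(w)|\le\frac12$ and $t/2\le(1+t)^2/8$. This proves the claim.

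Since $\Gamma_0^2+\Gamma_1^2=1$, we have $|\Gamma_0|+|\Gamma_1|\le\sqrt2$. Hence

$$[C_{23}u_2]\le\frac12+\frac{3+2\sqrt2}8 .$$

The same bound holds for $[C_{23}u_3]$. With Eq. (S2) we obtain $[f]\le(19+2\sqrt2)/4$, and dividing by $8$ proves Eq. (3). ∎

## III. Technical lemmas

The first lemma is a special case of the extremal property of the operator geometric mean [12, 13]. We include its short proof.

**Lemma 5.** *Let $a_x,b_x$ $(x=0,1)$ be bounded Hermitian operators with $a_xb_x=b_xa_x$. Let $n,n'$ be commuting positive operators with $a_0^2+a_1^2\le n$ and $b_0^2+b_1^2\le n'$. Then*

$$a_0b_0+a_1b_1\le\sqrt{nn'}.$$

**Proof.** By adding $\varepsilon>0$ to $n$ and $n'$ and letting $\varepsilon\to0$ at the end, we may assume that both are invertible. The operator $H=a_0b_0+a_1b_1$ is Hermitian. By Cauchy–Schwarz,

$$|\langle\xi|H|\eta\rangle|\le\|n^{1/2}\xi\|\,\|n'^{1/2}\eta\|,$$

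so $\|n^{-1/2}Hn'^{-1/2}\|\le1$. Conjugation by $(n'n^{-1})^{1/4}$ maps the Hermitian operator $(nn')^{-1/4}H(nn')^{-1/4}$ to this contraction. Its spectrum therefore lies in $[-1,1]$, which gives the claim. ∎

For $w\in[-1,1]$ we write $w_\pm=\max(\pm w,0)$ and $\bar w=\sqrt{1-w^2}$.

**Lemma 6.** *Let $w,w'\in[-1,1]$ and $t\in[0,1]$. Put*

$$N=\frac{(1+w)(1+w')}4,\qquad M=\frac{w_++w'_+}2,\qquad L=w_-\bar w+w'_-\bar w'.$$

*Then*

$$t|N-M|-\frac{t^2}2L\le\frac{1-\sqrt N}2.\tag{S7}$$

**Proof.** Let $n=(1+w)/2$, $n'=(1+w')/2$ and $\rho=\sqrt{nn'}=\sqrt N$.

Suppose first that $N\ge M$. We have $M\ge0$ and $M\ge n+n'-1\ge2\rho-1$. If $\rho\le\frac12$, then $N-M\le\frac14\le(1-\rho)/2$. If $\rho\ge\frac12$, then $N-M\le(1-\rho)^2\le(1-\rho)/2$. Since $L\ge0$, the claim holds in both cases.

Now suppose that $N<M$. If $w,w'\ge0$, then $N-M=(1-n)(1-n')\ge0$. If $w,w'\le0$, then $M=0$. Both cases are excluded, so by symmetry we may take $w'<0<w$. Then $n'<\frac12$, and

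$$M-N=n(1-n')-\tfrac12\le\tfrac12|w'|,\qquad \rho\le\sqrt{n'},$$

$$L=2|w'|\sqrt{n'(1-n')}\ge\sqrt2\,|w'|\sqrt{n'}.$$

Put $z=t|w'|\in[0,1]$, so that $t^2|w'|\ge z^2$. It suffices to show that

$$\sqrt{n'}\,\big(1-\sqrt2z^2\big)\le1-z.$$

This is clear if the bracket is negative. Otherwise the left side is at most $1/\sqrt2-z^2$, and the claim follows from $z-z^2\le\frac14<1-1/\sqrt2$. ∎

**Proof of Lemma 3.** The second inequality is Eq. (S3) with $S=\emptyset$, which is proved below from Lemma 5 alone. We prove the first.

Write $B_y=B_{i,y}$ and $\Gamma_y=\frac12\big(A_{i,0}+(-1)^yA_{i,1}\big)$. The operators $\Gamma_0,\Gamma_1$ anticommute and satisfy $\Gamma_0^2+\Gamma_1^2=1$. Averaging over $q_j$ and $q_l$ gives

$$[G_iu_i]=\sum_y\Gamma_yB_yN_y.\tag{S8}$$

Let $U_0,U_1$ be commuting Hermitian operators built from players other than $\mathcal P_1$. Then $H=\Gamma_0U_0+\Gamma_1U_1$ satisfies $H^2=\Gamma_0^2U_0^2+\Gamma_1^2U_1^2$. From $H\le(1+H^2)/2$ we get

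$$\sum_y\Gamma_yU_y\le1-\frac12\sum_y\Gamma_y^2(1-U_y^2).\tag{S9}$$

This is the familiar mechanism behind CHSH monogamy [6]. The operators $B_0N_0$ and $B_1N_1$ need not commute, so we replace them by substitutes that do.

Fix $y$ and write $w=w_{j,y}$. The Hermitian contraction

$$K=\tfrac12\big(R_{ji}(0,y)R_{ji}(1,y)+R_{ji}(1,y)R_{ji}(0,y)\big)$$

belongs to $\mathcal P_j$ alone. Squaring Eq. (7) and using $R_{ij}(y,0)R_{ij}(y,1)=B_y$ gives $w^2=(1+B_yK)/2$. Equivalently, $K=B_y(2w^2-1)$.

The function $k\mapsto\sqrt{(1+k)/2}-\sqrt{(1-k)/2}$ is odd, and $B_y$ is an involution that commutes with $w$. Therefore

$$Q_{j,y}:=\sqrt{\frac{1+K}2}-\sqrt{\frac{1-K}2}=B_y\big(|w|-\bar w\big).\tag{S10}$$

Thus $Q_{j,y}$ belongs to $\mathcal P_j$ alone, although it carries the factor $B_y$.

Next set $P_{j,y}=2B_yw_+-Q_{j,y}$, which involves only $\mathcal P_i$ and $\mathcal P_j$. On the spectral subspace $w\ge0$ it equals $B_y(w+\bar w)$, and on $w<0$ it equals $-Q_{j,y}$. Hence

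$$\frac{P_{j,y}+Q_{j,y}}2=B_yw_+,\qquad\frac{P_{j,y}^2+Q_{j,y}^2}2=1-2w_-\bar w.\tag{S11}$$

Define $P_{l,y}$ and $Q_{l,y}$ in the same way. In each of the four pairs

$$(P_{j,0},Q_{l,1}),\quad(Q_{l,0},P_{j,1}),\quad(P_{l,0},Q_{j,1}),\quad(Q_{j,0},P_{l,1}),$$

the two operators involve disjoint sets of players, so they commute. Let $M_y$ and $L_y$ be the functions of Lemma 6 evaluated at $(w_{j,y},w_{l,y})$. Averaging Eq. (S9) over the four pairs and using Eq. (S11), we find

$$\sum_y\Gamma_yB_yM_y\le1-\frac12\sum_y\Gamma_y^2L_y.$$

For each fixed $y$, the operators $\Gamma_y$, $B_y$, $w_{j,y}$ and $w_{l,y}$ commute. So Lemma 6 applies on their joint spectrum, with $t=|\Gamma_y|$. Together with Eq. (S8), it gives

$$[G_iu_i]\le1+\sum_y\Big(|\Gamma_y|\,|N_y-M_y|-\frac12\Gamma_y^2L_y\Big)\le1+\sum_y\frac{1-\sqrt{N_y}}2=1+\alpha_i.\qquad∎$$

**Proof of Lemma 4.** For Eq. (S2), choose $r\in T$. Then $[u_T]=\sum_x\tau_{r,x}\tau_{T\setminus\{r\},x}$, and Lemma 5 applies with $n=n'=1$.

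For Eq. (S3), fix $q_i=y$. Let $C_{ij}(y,z)$ denote $C_{ij}$ at $q_i=y$, $q_j=z$, and put

$$D_{j,x}=\frac12\sum_z(-1)^{xz}B_{j,z}C_{ij}(y,z).$$

Define $D_{l,x}$ likewise. Each $C_{ij}(y,z)$ is a projection commuting with $B_{j,z}$, so

$$D_{j,0}^2+D_{j,1}^2=\frac12\sum_zC_{ij}(y,z)=n_{j,y}.$$

The operators $D_{j,x}$ and $D_{l,x}$ commute, because they involve the same measurement of $\mathcal P_i$ and no other common player. Apply Lemma 5 with

$$a_x=\tau_{S,x}A_{j,x}D_{j,x},\qquad b_x=A_{l,x}D_{l,x},\qquad n=n_{j,y},\qquad n'=n_{l,y}.$$

It gives $\sum_xa_xb_x\le\sqrt{N_y}$. The average of the left side over $y$ is $[G_iu_ju_lu_S]$, and that of the right side is $1-\alpha_i$.

For Eq. (S4), we have $[G_iu_iu_S]=\sum_xa_x\tau_{S,x}$, where now

$$a_x=\tfrac12A_{i,x}\big(B_{i,0}N_0+(-1)^xB_{i,1}N_1\big).$$

These operators satisfy $a_0^2+a_1^2=(N_0^2+N_1^2)/2\le1-\beta_i$. Since $S\ne\emptyset$, Lemma 5 with $n'=1$ gives the bound $\sqrt{1-\beta_i}\le1-\beta_i/2$.

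Finally, Eq. (S8) and the first inequality of Lemma 3 give

$$[u_i]=[G_iu_i]+\sum_y\Gamma_yB_y(1-N_y)\le1+\alpha_i+\sum_y(1-N_y)=1+\alpha_i+2\beta_i,$$

which is Eq. (S5). ∎
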